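\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\qc}{\mathrm{qc}}
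\newcommand{\ho}{\mathrm{hom}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\Gto}{\xrightarrow{\Gamma}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diverg}{div}

\title[Large deviations and $G$-closure in the $\Acal$-free setting]{Large deviations and locality of the $G$-closure\\ for nonconvex functionals in the $\Acal$-free setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviation principle for the stochastic homogenization of integral functionals on $\Acal$-free vector fields, in every dimension and without convexity. It holds in the topology of $\Gamma$-convergence, its speed is the volume, and its rate function is the integral of a density that depends only on the local effective integrand. For media generated by independent random variables, this density is a relaxed specific relative entropy. We also prove that every $\Gamma$-limit is, at almost every point, a limit of periodically homogenized integrands. This establishes the local character of the $G$-closure for nonconvex energies. Both results follow from a stability theorem for $\Gamma$-convergence that is uniform in the number and size of the cubes on which two functionals are compared.
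\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deformation gradients, stresses, and electromagnetic fields are examples of vector fields $u\in L^p(D;\R^d)$ that solve a linear system
\begin{equation}\label{eq:constraint}
\Acal u:=\sum_{i=1}^N A^i\partial_i u=0
\end{equation}
in a bounded open set $D\subset\R^N$, with constant matrices $A^i$. One speaks of $\Acal$-free fields; gradients correspond to $\Acal=\curl$. Their study goes back to the theory of compensated compactness \cite{Mur,Tar}. When the symbol of $\Acal$ has constant rank, the weak lower semicontinuity of integral energies under \eqref{eq:constraint} is characterized by $\Acal$-quasiconvexity \cite{FM}.

A fine mixture of materials is described by an energy of the form
\begin{equation}\label{eq:Feps}
\int_D f(\omega,\tfrac x\eps,u(x))\,dx,
\end{equation}
where $\omega$ denotes the realization of the medium. Its effective behavior is given by the $\Gamma$-limit as $\eps\to0^+$. For gradients, this limit was identified in \cite{Bra,Mul} for periodic nonconvex integrands, in \cite{DM1,DM2} for random convex integrands, and in \cite{MM} for random nonconvex ones. Periodic homogenization under \eqref{eq:constraint} was treated in \cite{BFL}. Recently, Dal Maso, Ferreira, and Fonseca \cite{DFF} proved that integral functionals on $\Acal$-free fields form a compact class for $\Gamma$-convergence, and that \eqref{eq:Feps} converges almost surely to a homogenized functional when the medium is stationary.

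These results show that $\Gamma$-limits exist and that a random medium has a typical one. They leave two basic questions open: which $\Gamma$-limits can be produced by mixing given materials, and how likely is a random medium to produce each of them?

\medskip\noindent\textbf{Aim and main theorem.}
Following \cite{DM1}, we regard \eqref{eq:Feps} as a random point of a compact metric space whose convergence is $\Gamma$-convergence. The homogenization theorem is then a law of large numbers. Our main result is the corresponding large deviation principle (see Theorem~\ref{thm:LDP}). There is a lower semicontinuous function $I$, defined on the $\Acal$-quasiconvex integrands that do not depend on $x$, such that, on the logarithmic scale,
\begin{equation}\label{eq:LDPintro}
P\Big(\int_D f(\omega,\tfrac x\eps,u)\,dx\ \text{ is $\Gamma$-close to }\int_D h(x,u)\,dx\Big)
\approx\exp\Big(-\eps^{-N}\int_D I(h(x,\cdot))\,dx\Big).
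\end{equation}
The integrands are those of \cite{DFF}; in particular, they need not be convex. Besides stationarity, we assume only a decoupling inequality. It holds for media with a finite range of dependence, and for checkerboards driven by Gibbs measures with finite-range interactions, at every positive temperature. Large deviation principles for minimum values and for solutions of linear elliptic equations follow (see Corollary~\ref{cor:min} and Remark~\ref{rem:linear}).

Large deviations in stochastic homogenization were studied by Baldi \cite{Bal}; see also \cite{BGL}. The principles known to us concern dimension one, where the $\Gamma$-limit is determined by a weak limit of coefficients. In higher dimensions, the quantitative theory for convex functionals \cite{AS,AKM} bounds the probability of a deviation from above, but does not give the existence of an exponential rate. To our knowledge, \eqref{eq:LDPintro} is new for $N\ge2$ even for linear scalar equations. The closest results concern first-passage percolation, where principles at volume speed were obtained, also by tiling arguments, for passage times \cite{BGS}, maximal flows \cite{DT}, and the random metric \cite{Ver}.

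\medskip\noindent\textbf{Strategy of the proof.}
In general $I$ is not convex, and the effective integrand is not a weakly continuous function of the law of the medium (see Remark~\ref{rem:nonconvex}). Thus \eqref{eq:LDPintro} follows neither from the G\"artner--Ellis theorem nor by contraction from the principle for the empirical field \cite{FO}. We use instead the subadditive method of statistical mechanics (see \cite{Pfi}). It requires a deterministic fact: a large sample assembled from small samples with a common effective behavior must have almost the same behavior, however many pieces are used.

For convex energies, this can be deduced from the subadditivity of a primal and a dual cell problem, in the spirit of \cite{AS}. Without convexity there is no exact duality, and M\"uller's example \cite{Mul} shows that the periodic repetition of a cell can lower its energy by buckling over many periods. We prove that the required fact holds nevertheless, provided that the samples are compared in the sense of $\Gamma$-convergence. If two integrands are $\Gamma$-close, after rescaling, on each cube of a partition, then they are $\Gamma$-close on the union, with a modulus that does not depend on the partition (see Theorem~\ref{thm:key}). The closure theorem of \cite{JS}, by contrast, requires closeness of the integrands in a strong sense.

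The proof modifies a recovery sequence separately in each cube. The equi-integrable recovery sequences of \cite{FM} allow us to discard the cubes where the field is large. The relaxed form of the constraint used in \cite{ADZ,DFF} allows us to add up the errors made in the other cubes.

\medskip\noindent\textbf{Locality of the $G$-closure.}
The $G$-closure of a family of materials is the set of $\Gamma$-limits of their mixtures. It is called local if it consists of the integrands that are, at almost every point, limits of periodically homogenized ones. Locality is the reason why bounds and optimal designs can be studied on periodic composites. It is due to Tartar and to Dal Maso and Kohn for linear equations (see \cite{All}), to Raitums \cite{Rai} for nonlinear elliptic operators, and to Babadjian and Barchiesi \cite{BB} for convex functionals with $p$-growth. Without convexity, only a weaker property was obtained in \cite{BB}.

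We prove the full statement for nonconvex energies and every constant-rank operator (see Theorem~\ref{thm:G}). The scheme, a blow-up followed by a periodic repetition, is the classical one. The missing ingredient was the continuity of the multi-cell homogenization formula under $\Gamma$-convergence (see Theorem~\ref{thm:H}). This continuity also gives the convergence of the periodization method, known for linear equations from \cite{BP}, and an analogue of Morrey's theorem for costs that depend on the integrand (see Theorem~\ref{thm:Morrey}).

\medskip\noindent\textbf{The rate function.}
Under a finite range of dependence, $I$ vanishes only at the homogenized integrand (see Proposition~\ref{prop:zero}). For media generated by independent variables, $I(g)$ is the lower semicontinuous envelope of the least specific relative entropy of an ergodic medium with effective integrand $g$ (see Theorem~\ref{thm:entropy}). For a random checkerboard, $I$ is finite exactly on the $G$-closure of its phases (see Proposition~\ref{prop:domain}).

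\medskip
The two questions above thus have a common answer: the attainable $\Gamma$-limits are described pointwise by periodic homogenization, and their probabilities by an integral of a pointwise cost. The results are qualitative. We obtain neither an explicit modulus in Theorem~\ref{thm:key} nor a closed formula for $I$.

\section{Notation and preliminaries}

We fix $N,d,l\in\N$ and conjugate exponents $p,q\in(1,+\infty)$. The family of bounded open subsets of $\R^N$ is denoted by $\Ocal(\R^N)$. All cubes are open and have sides parallel to the axes. We set $Q:=(0,1)^N$, and $Q_\rho(x)$ is the cube with center $x$ and side $\rho$. Cubes converge if their centers and sides do.

The matrices $A^i\in\R^{l\times d}$ are fixed, and we assume that the rank of $\sum_iA^iw_i$ is the same for all $w\in\R^N\setminus\{0\}$. For $D\in\Ocal(\R^N)$ and $u\in L^p(D;\R^d)$, the element $\Acal_Du$ of $W^{-1,p}(D;\R^l)$ is given by
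\[
\langle\Acal_Du,\psi\rangle:=-\sum_{i=1}^N\int_DA^iu\cdot\partial_i\psi\,dx,\qquad\psi\in W^{1,q}_0(D;\R^l),
\]
where $W^{1,q}_0$ carries the norm $\|\nabla\psi\|_{L^q}$. A subset of $L^p$ is $p$-equi-integrable if it is bounded and the functions $|u|^p$ are uniformly integrable. A continuous function $g\colon\R^d\to\R$ is $\Acal$-quasiconvex if $g(\xi)\le\int_Qg(\xi+w)\,dx$ for all $\xi\in\R^d$ and all smooth $Q$-periodic $\Acal$-free fields $w$ with mean zero.

We use the classes of integrands of \cite{DFF}. As there, $c_0\ge1$ and a sufficiently large $c_1\ge1$ are fixed.

\begin{definition}
Let $\Xcal$ be the set of functions $g\colon\R^d\to[0,+\infty)$ such that
\begin{align}
&\tfrac1{c_0}|\xi|^p-c_0\le g(\xi)\le c_0(1+|\xi|^p),\label{eq:growth}\\
&|g(\xi)-g(\xi')|\le c_1\big(1+\min\{g(\xi),g(\xi')\}^{\frac{p-1}p}+|\xi-\xi'|^{p-1}\big)|\xi-\xi'|\label{eq:lip}
\end{align}
for all $\xi,\xi'\in\R^d$, and let $\Xcal_\qc$ be the subset of the $\Acal$-quasiconvex ones. Both sets are compact for locally uniform convergence, which we metrize by a distance $\sigma$. Let $\Fcal$ and $\Fcal_\qc$ be the sets of measurable maps from $\R^N$ into $\Xcal$ and $\Xcal_\qc$, respectively. For $f\in\Fcal$ we write $f(x,\xi):=f(x)(\xi)$ and
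\[
F(f;u,D):=\int_Df(x,u(x))\,dx.
\]
The elements of $\Xcal$ are identified with constant maps. The rescaling of $f$ from the cube $R=y+\rho Q$ is $f^R(x):=f(y+\rho x)$.
\end{definition}

Every integrand with standard $p$-growth that satisfies the usual $p$-Lipschitz condition belongs to $\Fcal$ for suitable constants. For $\Acal=\curl$ or $\Acal=\diverg$, the Lipschitz condition is automatic for $\Acal$-quasiconvex integrands (see \cite[Section~2]{DFF}).

\begin{definition}
Given $f_k\in\Fcal$ and $f\in\Fcal_\qc$, we write $f_k\Gto f$ if, for every $D\in\Ocal(\R^N)$, the functionals $F(f_k;\cdot,D)$ $\Gamma$-converge to $F(f;\cdot,D)$ in $\ker\Acal_D$ for the weak topology of $L^p(D;\R^d)$.
\end{definition}

\begin{definition}
Let $(\Omega,\Tcal,P)$ be a probability space with a group $(\tau_z)_{z\in\Z^N}$ of measure preserving transformations. A \emph{stationary integrand} is a jointly measurable function $f\colon\Omega\times\R^N\times\R^d\to[0,+\infty)$ such that $f(\omega):=f(\omega,\cdot,\cdot)\in\Fcal$ and $f(\omega,x+z,\xi)=f(\tau_z\omega,x,\xi)$ for all $\omega$, $x$, $\xi$, and $z\in\Z^N$. We set $f_\eps(\omega)(x):=f(\omega)(x/\eps)$.
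\end{definition}

The next statement collects the results we take from \cite[Corollary~3.4, Lemmas~4.1 and~4.2, Theorems~4.6 and~8.5]{DFF} and \cite[Lemma~2.15 and Theorem~3.7]{FM}.

\begin{theorem}\label{thm:known}
The following properties hold.
\begin{itemize}
\item[(a)] Every sequence in $\Fcal$ has a subsequence that $\Gamma$-converges to an element of $\Fcal_\qc$. If $f\in\Fcal_\qc$, the constant sequence $f$ $\Gamma$-converges to $f$.
\item[(b)] Let $f_k\Gto f$, $D\in\Ocal(\R^N)$, and $u\in\ker\Acal_D$.
\begin{itemize}
\item[(LI)] If $u_k\weakly u$ in $L^p(D;\R^d)$ and $\Acal_Du_k\to0$ in $W^{-1,p}(D;\R^l)$, then $F(f;u,D)\le\liminf_kF(f_k;u_k,D)$.
\item[(LS)] There is a $p$-equi-integrable sequence $(u_k)$ in $\ker\Acal_D$ with $u_k\weakly u$ and $F(f_k;u_k,D)\to F(f;u,D)$. If $D$ is a cube and $u$ extends to a $D$-periodic $\Acal$-free field on $\R^N$, the $u_k$ can be chosen with the same property and the same mean.
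\end{itemize}
\item[(c)] If $f$ is a stationary integrand, then for a.e.\ $\omega$ there is $f_\ho(\omega)\in\Xcal_\qc$ such that $f_\eps(\omega)\Gto f_\ho(\omega)$ as $\eps\to0^+$. If the group is ergodic, $f_\ho$ is almost surely constant.
\end{itemize}
\end{theorem}

We metrize $\Gamma$-convergence by Moreau--Yosida transforms, as in \cite{DM1} and \cite[Chapter~10]{DM93}. For $\xi\in\R^d$, a cube $R$, and $\lambda>0$, let
\[
m(f;\xi,R,\lambda):=\inf\big\{F(f;v,R)+\lambda\|v-\xi\|_{W^{-1,p}(R;\R^d)}\colon v\in\ker\Acal_R\big\}.
\]
Enumerate as $(\xi_j,R_j,\lambda_j)_{j\in\N}$ the triples in which $\xi$ and the vertices of $R$ are rational and $\lambda\in\N$. With $m_j(f):=m(f;\xi_j,R_j,\lambda_j)$, we define
\[
\dd_D(f,g):=\sum_{j\colon R_j\subset D}2^{-j}\min\{1,|m_j(f)-m_j(g)|\},\qquad\dd:=\dd_Q.
\]
This is a pseudometric on $\Fcal$, which depends only on the restrictions of $f$ and $g$ to $D$.

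\begin{lemma}\label{lem:metric}
Let $D\in\Ocal(\R^N)$. If $f_k\Gto f$, then $\dd_D(f_k,f)\to0$. If $f,g\in\Fcal_\qc$, then $\dd_D(f,g)=0$ if and only if $f=g$ a.e.\ in $D$.
\end{lemma}

\begin{proof}
The penalty in the definition of $m$ is sequentially weakly continuous on $L^p$, since $L^p$ embeds compactly into $W^{-1,p}$. Hence (LS) gives $\limsup_km_j(f_k)\le m_j(f)$. By \eqref{eq:growth} and comparison with $v=\xi_j$, almost minimizers for $m_j(f_k)$ are bounded in $L^p$. So (LI) gives $\liminf_km_j(f_k)\ge m_j(f)$, and the first claim follows.

Let $f\in\Fcal_\qc$. As $\lambda\to+\infty$, almost minimizers for $m(f;\xi,R,\lambda)$ converge weakly to $\xi$. By (LI) for the constant sequence, $m(f;\xi,R,\lambda)\to F(f;\xi,R)$. Therefore $\dd_D(f,g)=0$ implies $\int_Rf(x,\xi)\,dx=\int_Rg(x,\xi)\,dx$ for all rational $\xi$ and all rational cubes $R\subset D$. By differentiation and by continuity in $\xi$, we get $f=g$ a.e.\ in $D$. The converse is obvious.
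\end{proof}

Let $\Ycal(D)$ be the quotient of $\Fcal$ by the relation $\dd_D(f,g)=0$. By Theorem~\ref{thm:known}(a) and Lemma~\ref{lem:metric}, it is a compact metric space. The class of $f$ contains an element of $\Fcal_\qc$, namely the $\Gamma$-limit of the constant sequence $f$, and this element is unique a.e.\ in $D$. We always use it to represent the class. For $f\in\Fcal_\qc$, the Urysohn property shows that $\dd_D(f_k,f)\to0$ if and only if the corresponding functionals $\Gamma$-converge on every open subset of $D$.

\begin{lemma}\label{lem:stab}
Let $f_k,g_k\in\Fcal$ and $D\in\Ocal(\R^N)$.
\begin{itemize}
\item[(a)] If $\sigma(f_k(\cdot),g_k(\cdot))\to0$ in measure on $D$, then $\dd_D(f_k,g_k)\to0$.
\item[(b)] If $f_k\Gto f$ and the cubes $R_k$ converge to a cube $R$, then $f_k^{R_k}\Gto f^R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By compactness we may assume that $f_k\Gto f$ and $g_k\Gto g$. Fix $\xi\in\R^d$ and a cube $R\subset D$, and let $(u_k)$ be given by (LS) for $(f_k)$ and $u=\xi$ on $R$. The functions $g_k(x,u_k)-f_k(x,u_k)$ are uniformly integrable and tend to $0$ in measure, hence in $L^1(R)$. By (LI), $F(g;\xi,R)\le F(f;\xi,R)$. By symmetry, $f=g$ a.e.\ in $D$.

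(b) Write $f_k^{R_k}=f_k\circ T_k$ and $f^R=f\circ T$, where $T_k(x)=y_k+\rho_kx$ and $T(x)=y+\rho x$. We may assume that $f_k\circ T_k\Gto h$. Fix $\xi\in\R^d$ and cubes $R'\subset\subset R''$, and let $(u_k)$ be given by (LS) for $(f_k)$ and $u=\xi$ on $T(R'')$. For large $k$, the fields $u_k\circ T_k$ belong to $\ker\Acal_{R'}$, and they converge weakly to $\xi$. By (LI),
\[
F(h;\xi,R')\le\liminf_{k\to\infty}\rho_k^{-N}F(f_k;u_k,T_k(R'))\le F(f\circ T;\xi,R'').
\]
Letting $R''$ decrease to $R'$, we obtain $h\le f\circ T$ a.e. The same argument, applied to $f_k\circ T_k$ and $T_k^{-1}$, gives the opposite inequality.
\end{proof}

\begin{remark}\label{rem:tools}
The following facts will be used repeatedly. The first three follow from Lemma~\ref{lem:stab} and compactness, and the fourth from Lemma~\ref{lem:stab}(a) and Lebesgue's differentiation theorem. The last is Vitali's covering theorem.
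\begin{itemize}
\item[(a)] For a cube $R\subset D$, the map $f\mapsto f^R$ is uniformly continuous from $(\Fcal,\dd_D)$ to $(\Fcal,\dd)$.
\item[(b)] $\sup_{f\in\Fcal}\dd(f^R,f)\to0$ as $R\to Q$.
\item[(c)] On $\Xcal_\qc$, the distances $\dd$ and $\sigma$ induce the same topology.
\item[(d)] For $f\in\Fcal$ and a.e.\ $x$, we have $\dd(f^{Q_\rho(x)},f(x))\to0$ as $\rho\to0^+$.
\item[(e)] Suppose that a number $\rho(x)>0$ is given for a.e.\ $x\in D$, and let $\delta>0$. There are finitely many cubes $R_i=Q_{\rho_i}(x_i)\subset D$, with $\rho_i<\rho(x_i)$ and pairwise disjoint closures, such that $|D\setminus\bigcup_iR_i|\le\delta$.
\end{itemize}
\end{remark}

\section{$\Gamma$-convergence from closeness on subcubes}

In this section we prove the deterministic result on which the rest of the paper depends. The essential point is that $\delta$ does not depend on the number or on the sizes of the cubes.

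\begin{theorem}\label{thm:key}
For every $D\in\Ocal(\R^N)$ and $\gamma>0$ there exists $\delta=\delta(D,\gamma)\in(0,1)$ with the following property. Let $f,g\in\Fcal$, and let $\Rcal$ be a finite family of pairwise disjoint cubes contained in $D$ such that
\begin{equation}\label{eq:key}
\Big|D\setminus\bigcup_{R\in\Rcal}R\Big|\le\delta\qquad\text{and}\qquad\dd(f^R,g^R)\le\delta\quad\text{for every }R\in\Rcal.
\end{equation}
Then $\dd_D(f,g)<\gamma$.
\end{theorem}

The proof uses a replacement lemma on the unit cube. The test functions in \eqref{eq:flux} need not vanish on the boundary, which makes the estimate additive.

\begin{lemma}\label{lem:cell}
Let $\Ucal\subset\ker\Acal_Q$ be $p$-equi-integrable and let $\eta>0$. There exists $\delta>0$ such that, if $f,g\in\Fcal$, $\dd(f,g)\le\delta$, and $u\in\Ucal$, then there is $w\in L^p(Q;\R^d)$ with $\int_Qw\,dx=0$ and
\begin{align}
&F(g;u+w,Q)\le F(f;u,Q)+\eta,\label{eq:cellenergy}\\
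&\Big|\sum_{i=1}^N\int_QA^iw\cdot\partial_i\psi\,dx\Big|\le\eta\|\nabla\psi\|_{L^q(Q)}\quad\text{for every }\psi\in W^{1,q}(Q;\R^l).\label{eq:flux}
\end{align}
\end{lemma}

\begin{proof}
Otherwise there are $f_k,g_k\in\Fcal$ and $u_k\in\Ucal$, with $\dd(f_k,g_k)\to0$, for which no such $w$ exists. Passing to a subsequence, $f_k\Gto f$, $g_k\Gto g$, and $u_k\weakly u\in\ker\Acal_Q$. By Lemma~\ref{lem:metric}, $f=g$ a.e.\ in $Q$. Let $(v_k)$ be given by (LS) for $(g_k)$ and $u$. By (LI),
\[
\lim_{k\to\infty}F(g_k;v_k,Q)=F(f;u,Q)\le\liminf_{k\to\infty}F(f_k;u_k,Q).
\]
Set $b_k:=\int_Q(v_k-u_k)\,dx$ and $w_k:=v_k-u_k-b_k$. Then $w_k$ has mean zero. Since $b_k\to0$, \eqref{eq:growth} and \eqref{eq:lip} show that $w_k$ satisfies \eqref{eq:cellenergy} for large $k$.

The sequence $(w_k)$ lies in $\ker\Acal_Q$, is $p$-equi-integrable, and converges weakly to $0$. It suffices to check \eqref{eq:flux} for $\psi$ in the set $B$ of functions with mean zero and $\|\nabla\psi\|_{L^q(Q)}\le1$. This set is relatively compact in $L^q(Q;\R^l)$. Let $\zeta\in C^\infty_c(Q;[0,1])$. Testing $\Acal_Qw_k=0$ with $\zeta\psi$, we get
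\[
\sum_i\int_QA^iw_k\cdot\partial_i\psi\,dx=\sum_i\int_Q(1-\zeta)A^iw_k\cdot\partial_i\psi\,dx-\sum_i\int_Q\partial_i\zeta\,A^iw_k\cdot\psi\,dx.
\]
The first term on the right is bounded by $C\|w_k\|_{L^p(\{\zeta<1\})}$, with $C$ depending only on $\Acal$. By equi-integrability, we can fix $\zeta$ so that this is at most $\eta/2$ for all $k$. The second term tends to $0$ uniformly for $\psi\in B$, by weak convergence and compactness. Thus $w_k$ satisfies \eqref{eq:flux} for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Suppose that the statement is false. Then there are $f_k$, $g_k$, and $\Rcal_k$ that satisfy \eqref{eq:key} with $\delta=1/k$, while $\dd_D(f_k,g_k)\ge\gamma$. Passing to a subsequence, $f_k\Gto f$ and $g_k\Gto g$, so that $\dd_D(f,g)\ge\gamma$. We shall prove that
\begin{equation}\label{eq:goal}
F(g;\xi,R_0)\le F(f;\xi,R_0)\quad\text{for every }\xi\in\R^d\text{ and every cube }R_0\subset D.
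\end{equation}
By symmetry, this gives $f=g$ a.e.\ in $D$, which is a contradiction.

\medskip
\textit{Step 1 (Reduction to small cubes).}
Fix $n\in\N$ and divide each cube of $\Rcal_k$ into $n^N$ congruent cubes. Apply Remark~\ref{rem:tools}(a) to the $n^N$ corresponding subcubes of $Q$. It shows that the maximum of $\dd(f_k^R,g_k^R)$ over the new cubes tends to $0$ as $k\to\infty$. Letting $n=n_k\to\infty$ slowly, we may therefore assume that
\[
\delta_k:=\max_{R\in\Rcal_k}\dd(f_k^R,g_k^R)\to0\qquad\text{and}\qquad\rho_k:=\max_{R\in\Rcal_k}\operatorname{diam}R\to0.
\]

\textit{Step 2 (Selection of the good cubes).}
Fix $\xi$ and $R_0$, and let $(u_k)$ be given by (LS) for $(f_k)$ and $u=\xi$ on $R_0$. By the de la Vall\'ee Poussin criterion, there is a nondecreasing $\Psi\colon[0,+\infty)\to[0,+\infty)$ such that $\Psi(t)/t^p\to+\infty$ as $t\to+\infty$ and
\[
K:=\sup_k\int_{R_0}\Psi(|u_k|)\,dx<+\infty.
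\]
For $j\in\N$, the set $\Ucal_j:=\{u\in\ker\Acal_Q\colon\int_Q\Psi(|u|)\,dx\le j\}$ is $p$-equi-integrable. Let $\delta^{(j)}$ be the number given by Lemma~\ref{lem:cell} for $\Ucal_j$ and $\eta=1/j$. Choose $j_k\to\infty$ so slowly that $\delta_k\le\delta^{(j_k)}$ for large $k$.

We call $R\in\Rcal_k$ good if $R\subset R_0$ and $\int_R\Psi(|u_k|)\,dx\le j_k|R|$. Let $E_k$ be the part of $R_0$ that is not covered by good cubes. Then
\begin{equation}\label{eq:Ek}
|E_k|\le\frac K{j_k}+\Big|D\setminus\bigcup_{R\in\Rcal_k}R\Big|+\big|\{x\in R_0\colon\operatorname{dist}(x,\partial R_0)\le\rho_k\}\big|\to0.
\end{equation}

\textit{Step 3 (Replacement in each good cube).}
If $R=y+\rho Q$ is good, then $u_k(y+\rho\,\cdot)\in\Ucal_{j_k}$. We apply Lemma~\ref{lem:cell} to this field and to $f_k^R$, $g_k^R$, and scale back. This defines $w_k$ on $R$, with $\int_Rw_k\,dx=0$ and
\begin{align}
&F(g_k;u_k+w_k,R)\le F(f_k;u_k,R)+\frac{|R|}{j_k},\label{eq:Renergy}\\
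&\Big|\sum_i\int_RA^iw_k\cdot\partial_i\psi\,dx\Big|\le\frac{|R|^{1/p}}{j_k}\|\nabla\psi\|_{L^q(R)}\quad\text{for every }\psi\in W^{1,q}(R;\R^l).\label{eq:Rflux}
\end{align}
We set $w_k:=0$ on $E_k$.

\medskip
\textit{Step 4 (Passage to the limit).}
Summing \eqref{eq:Renergy} and using \eqref{eq:growth} on $E_k$, we obtain
\[
F(g_k;u_k+w_k,R_0)\le F(f_k;u_k,R_0)+\frac{|R_0|}{j_k}+c_0\int_{E_k}(1+|u_k|^p)\,dx.
\]
By \eqref{eq:Ek} and equi-integrability, the right-hand side tends to $F(f;\xi,R_0)$. In particular, $(w_k)$ is bounded in $L^p(R_0;\R^d)$. Since $w_k$ has mean zero on each good cube and $\rho_k\to0$, testing with Lipschitz functions gives $w_k\weakly0$. Finally, summing \eqref{eq:Rflux} and using H\"older's inequality, we find
\[
\|\Acal_{R_0}(u_k+w_k)\|_{W^{-1,p}}=\|\Acal_{R_0}w_k\|_{W^{-1,p}}\le\frac{|R_0|^{1/p}}{j_k}\to0.
\]
Thus (LI) applies to $(g_k)$ and $(u_k+w_k)$, and yields \eqref{eq:goal}.
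\end{proof}

\begin{remark}\label{rem:scaled}
We often apply Theorem~\ref{thm:key} to $f^{R_0}$, where $R_0$ is an arbitrary cube. Let $g\in\Xcal_\qc$ and $\delta=\delta(Q,\gamma)$. Suppose that finitely many disjoint cubes $R\subset R_0$ with $\dd(f^R,g)\le\delta$ cover $R_0$ up to a set of measure at most $\delta|R_0|$. Then $\dd(f^{R_0},g)<\gamma$.
\end{remark}

\section{The $\Gamma$-limit obtained from periodic homogenization}

In this section we reconstruct an arbitrary $\Gamma$-limit from periodic homogenization problems and deduce the locality of the $G$-closure.

For $f\in\Fcal$, let $f^\#$ be the $Q$-periodic extension of its restriction to $[0,1)^N$. By Theorem~\ref{thm:known}(c), applied with a trivial probability space, $f^\#(\cdot/\eps)$ $\Gamma$-converges to an element $\Hcal(f)$ of $\Xcal_\qc$. If we set
\[
M(f,\xi,R):=\inf\big\{F(f;\xi+u,R)\colon u\in L^p_{\mathrm{loc}}(\R^N;\R^d)\text{ is $R$-periodic and $\Acal$-free},\ \textstyle\int_Ru\,dx=0\big\},
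\]
then $\Hcal(f)$ is given by the multi-cell formula $\Hcal(f)(\xi)=\lim_nn^{-N}M(f^\#,\xi,nQ)$; see \cite{BFL} and \cite[Proposition~6.1]{DFF}. Note that $\Hcal(g)=g$ for $g\in\Xcal_\qc$.

\begin{theorem}\label{thm:H}
The map $\Hcal\colon(\Fcal,\dd)\to\Xcal_\qc$ is continuous. Consequently:
\begin{itemize}
\item[(a)] if $f_k\Gto f$, then $\displaystyle f(x)=\lim_{\rho\to0^+}\lim_{k\to\infty}\Hcal\big(f_k^{Q_\rho(x)}\big)$ for a.e.\ $x\in\R^N$;
\item[(b)] if $f$ is a stationary integrand, then $\displaystyle f_\ho(\omega)=\lim_{r\to+\infty}\Hcal\big(f(\omega)^{rQ}\big)$ for a.e.\ $\omega$.
\end{itemize}
All the limits are locally uniform in $\xi$.
\end{theorem}

\begin{proof}
Let $\gamma>0$ and $\dd(f,g)\le\delta(Q,\gamma)$. For $n\in\N$, divide $Q$ into $n^N$ congruent cubes. The rescalings of $f^\#(n\,\cdot)$ and $g^\#(n\,\cdot)$ from each of these cubes coincide on $Q$ with $f$ and $g$. By Theorem~\ref{thm:key}, $\dd(f^\#(n\,\cdot),g^\#(n\,\cdot))<\gamma$ for every $n$. Letting $n\to\infty$, we get $\dd(\Hcal(f),\Hcal(g))\le\gamma$. This proves continuity, in view of Remark~\ref{rem:tools}(c).

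In (a), the inner limit equals $\Hcal(f^{Q_\rho(x)})$ by Lemma~\ref{lem:stab}(b). It tends to $\Hcal(f(x))=f(x)$ by Remark~\ref{rem:tools}(d). For (b), observe that $f(\omega)^{rQ}=f_{1/r}(\omega)\Gto f_\ho(\omega)$.
\end{proof}

We now fix phases $g^1,\dots,g^m\in\Xcal$. A \emph{mixture} is a measurable map $\chi$ from $\R^N$ into the canonical basis of $\R^m$, and its integrand is $f_\chi:=\sum_i\chi^ig^i$. Let $\Delta\subset\R^m$ be the simplex of probability vectors. For $\theta\in\Delta$ we define
\[
\Gcal_\theta:=\text{the closure in $\Xcal_\qc$ of }\Big\{\Hcal(f_\chi)\colon\chi\text{ is a mixture with }\int_Q\chi\,dx=\theta\Big\}.
\]

\begin{theorem}[Locality of the $G$-closure]\label{thm:G}
Let $D\in\Ocal(\R^N)$, $\theta\in L^\infty(D;\Delta)$, and $f\in\Fcal_\qc$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] there are mixtures $\chi_k$ such that $\chi_k\to\theta$ weakly$^*$ in $L^\infty(D;\R^m)$ and $\dd_D(f_{\chi_k},f)\to0$;
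\item[(b)] $f(x)\in\Gcal_{\theta(x)}$ for a.e.\ $x\in D$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1 (Constant limits).}
We claim that, for $\theta\in\Delta$ and $g\in\Xcal_\qc$,
\begin{equation}\label{eq:Gconst}
g\in\Gcal_\theta\iff\text{there are mixtures $\chi_k$ with }\int_Q\chi_k\,dx\to\theta\text{ and }\dd(f_{\chi_k},g)\to0,
\end{equation}
and that one can then take $\int_Q\chi_k\,dx=\theta$. Suppose that $g\in\Gcal_\theta$. Choose $\chi$ with mean $\theta$ on $Q$ and $\dd(\Hcal(f_\chi),g)<1/k$, and let $\chi_k:=\chi^\#(n\,\cdot)$ with $n\in\N$ large. This gives the required sequence.

Conversely, given such a sequence, we change $\chi_k$ on a set of vanishing measure so that its mean on $Q$ is exactly $\theta$. By Lemma~\ref{lem:stab}(a), we still have $\dd(f_{\chi_k},g)\to0$. By Theorem~\ref{thm:H}, $\Hcal(f_{\chi_k})\to\Hcal(g)=g$. Hence $g\in\Gcal_\theta$.

\medskip
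\textit{Step 2 ({\rm(a)} implies {\rm(b)}).}
Let $x\in D$ be a Lebesgue point of $\theta$ at which Remark~\ref{rem:tools}(d) holds. For $R=Q_\rho(x)\subset D$, the rescaled mixtures $\chi_k^R$ satisfy
\[
\dd(f_{\chi_k^R},f^R)\to0\qquad\text{and}\qquad\int_Q\chi_k^R\,dy\to\frac1{|R|}\int_R\theta\,dy.
\]
Letting $\rho\to0^+$ along a diagonal sequence and using \eqref{eq:Gconst}, we obtain $f(x)\in\Gcal_{\theta(x)}$.

\medskip
\textit{Step 3 ({\rm(b)} implies {\rm(a)}).}
Fix $k\in\N$ and let $\delta:=\min\{\delta(D,1/k),1/k\}$. By Remark~\ref{rem:tools}(d) and (e), there are disjoint cubes $R_i=Q_{\rho_i}(x_i)\subset D$ that cover $D$ up to measure $\delta$ and satisfy
\[
\rho_i<\delta,\qquad f(x_i)\in\Gcal_{\theta(x_i)},\qquad\dd(f^{R_i},f(x_i))<\frac\delta2,\qquad\Big|\frac1{|R_i|}\int_{R_i}\theta\,dy-\theta(x_i)\Big|<\delta.
\]
By Step 1, we can define $\chi_k$ on each $R_i$ so that its mean there is $\theta(x_i)$ and $\dd(f_{\chi_k}^{R_i},f(x_i))<\delta/2$. Elsewhere we use the first phase. Theorem~\ref{thm:key} gives $\dd_D(f_{\chi_k},f)<1/k$. Moreover, $|\int_D(\chi_k-\theta)\varphi\,dx|\le C_\varphi/k$ for every $\varphi\in C^1_c(D)$, which proves the weak$^*$ convergence.
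\end{proof}

The next result characterizes the design costs that are lower semicontinuous under $\Gamma$-convergence. It has the form of Morrey's theorem, with periodic homogenization in place of averaging.

\begin{theorem}\label{thm:Morrey}
Let $\Phi\colon\Xcal_\qc\to[0,+\infty]$ be lower semicontinuous. The functional $f\mapsto\int_D\Phi(f(x))\,dx$ is lower semicontinuous on $\Ycal(D)$ for every $D\in\Ocal(\R^N)$ if and only if
\begin{equation}\label{eq:Hconvex}
\Phi(\Hcal(f))\le\int_Q\Phi(f(y))\,dy\quad\text{for every }f\in\Fcal_\qc.
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows by taking $D=Q$ and the sequence $f^\#(n\,\cdot)$.

Assume \eqref{eq:Hconvex}, and let $f_k,f\in\Fcal_\qc$ with $\dd_D(f_k,f)\to0$. Fix $T,\eta>0$ and set $j(x):=\min\{\Phi(f(x)),T\}$. For a.e.\ $x$ we have $\Hcal(f^{Q_\rho(x)})\to f(x)$. Hence, for small $\rho$, the cube $R=Q_\rho(x)$ satisfies
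\[
|R|\,\Phi(\Hcal(f^R))\ge\int_Rj\,dy-\eta|R|.
\]
Choose disjoint cubes $R_i\subset D$ of this type that cover $D$ up to measure $\eta/T$. By \eqref{eq:Hconvex}, Remark~\ref{rem:tools}(a), and Theorem~\ref{thm:H},
\begin{align*}
\liminf_{k\to\infty}\int_D\Phi(f_k)\,dx&\ge\sum_i|R_i|\liminf_{k\to\infty}\Phi(\Hcal(f_k^{R_i}))\\
&\ge\sum_i|R_i|\,\Phi(\Hcal(f^{R_i}))\ge\int_Dj\,dx-\eta(1+|D|).
\end{align*}
We conclude by letting $\eta\to0$ and $T\to+\infty$.
\end{proof}

In particular, $\Phi$ may equal $0$ on a closed set and $+\infty$ elsewhere. Thus every closed pointwise property of $\Acal$-quasiconvex integrands that is preserved by periodic homogenization is preserved by all $\Gamma$-limits.

\section{Large deviations in stochastic homogenization}

Throughout this section and the next one, $f$ is a stationary integrand. For $U\subset\R^N$, let $\Tcal_U$ be the $\sigma$-algebra generated by the random variables $\int_Bf(\omega,x,\xi)\,dx$, where $\xi\in\R^d$ and $B\subset U$ is bounded and measurable. For a cube $R$, $g\in\Xcal_\qc$, and $\delta>0$, we consider the event
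\[
E(R,g,\delta):=\{\omega\in\Omega\colon\dd(f(\omega)^R,g)<\delta\}.
\]

This event belongs to $\Tcal_R$. Indeed, the infimum defining $m_j$ can be restricted to a countable dense set of fields. For each of these fields, the energy is a pointwise limit of energies of simple functions. For the same reason, $\omega\mapsto f_\eps(\omega)$ is a random variable with values in $\Ycal(D)$. By stationarity, $P(E(z+R,g,\delta))$ does not depend on $z\in\Z^N$.

The following condition is the continuum version of the one introduced by Pfister \cite{Pfi}. We denote by $R^{[\eta]}$ the cube concentric with $R$ whose side is $1+\eta$ times that of $R$.

\begin{definition}\label{def:AD}
We say that $f$ is \emph{asymptotically decoupled} if for every $\eta>0$ there is $r_\eta>0$ such that
\begin{equation}\label{eq:AD}
e^{-\eta|R|}P(E)P(E')\le P(E\cap E')\le e^{\eta|R|}P(E)P(E')
\end{equation}
for every cube $R$ with side at least $r_\eta$, every $E\in\Tcal_R$, and every $E'\in\Tcal_{\R^N\setminus R^{[\eta]}}$. We say that $f$ has a \emph{finite range of dependence} if there is $r_0\in\N$ such that $\Tcal_U$ and $\Tcal_{U'}$ are independent whenever $\operatorname{dist}(U,U')\ge r_0$.
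\end{definition}

A finite range of dependence implies \eqref{eq:AD}. The inequality also holds for a checkerboard whose finitely many phases follow a translation invariant Gibbs measure with a bounded finite-range interaction. In that case, a change of boundary conditions alters the probabilities in a cube of side $r$ by a factor of at most $e^{Cr^{N-1}}$.

By induction, \eqref{eq:AD} gives
\begin{equation}\label{eq:product}
e^{-\eta\sum_i|R_i|}\prod_iP(E_i)\le P\Big(\bigcap_iE_i\Big)\le e^{\eta\sum_i|R_i|}\prod_iP(E_i)
\end{equation}
for finitely many events $E_i\in\Tcal_{R_i}$, provided that the cubes $R_i$ have sides at least $r_\eta$ and $R_j\cap R_i^{[\eta]}=\emptyset$ for $i\ne j$.

We define $I\colon\Xcal_\qc\to[0,+\infty]$ by
\begin{equation}\label{eq:I}
I(g):=\sup_{\delta>0}\,\liminf_{n\to\infty}\Big(-\frac1{n^N}\log P\big(E(nQ,g,\delta)\big)\Big),\qquad n\in\N.
\end{equation}
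It is lower semicontinuous, because $E(nQ,g',\delta/2)\subset E(nQ,g,\delta)$ when $\dd(g',g)<\delta/2$. We can now state the main result.

\begin{theorem}[Large deviation principle]\label{thm:LDP}
Let $f$ be an asymptotically decoupled stationary integrand and let $D\in\Ocal(\R^N)$. Then
\[
\Ical_D(h):=\int_DI(h(x))\,dx
\]
is lower semicontinuous on the compact space $\Ycal(D)$, and
\begin{align}
\liminf_{\eps\to0^+}\eps^N\log P(f_\eps\in U)&\ge-\inf_U\Ical_D\quad\text{for every open }U\subset\Ycal(D),\label{eq:LDPopen}\\
\limsup_{\eps\to0^+}\eps^N\log P(f_\eps\in C)&\le-\inf_C\Ical_D\quad\text{for every closed }C\subset\Ycal(D).\label{eq:LDPclosed}
\end{align}
\end{theorem}

We first show that $I(g)$, which is defined through a lower limit, governs the probabilities on all large cubes.

\begin{proposition}\label{prop:cubes}
Let $f$ be asymptotically decoupled and let $g\in\Xcal_\qc$.
\begin{itemize}
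\item[(a)] If $t<I(g)$, there is $\delta>0$ such that $P(E(R,g,\delta))\le e^{-t|R|}$ for all cubes $R$ with sufficiently large side.
\item[(b)] If $t>I(g)$ and $\gamma>0$, then $P(E(R,g,\gamma))\ge e^{-t|R|}$ for all cubes $R$ with sufficiently large side.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We may assume $t>0$. Let $t<t'<I(g)$. By \eqref{eq:I}, there is $\delta>0$ such that $P(E(nQ,g,2\delta))\le e^{-t'n^N}$ for all large $n$. A cube $R$ with side $r\ge2$ contains a cube $R'=z+nQ$ with $z\in\Z^N$ and $n=\lfloor r\rfloor-1$. By Remark~\ref{rem:tools}(b), if $r$ is large, then $\dd(f(\omega)^R,f(\omega)^{R'})<\delta$ for all $\omega$. Hence $E(R,g,\delta)\subset E(R',g,2\delta)$, and the claim follows because $n/r\to1$.

(b) Let $\delta:=\delta(Q,\gamma)$. Choose $\eta>0$ so small that $I(g)<t-\eta$ and $(1+2\eta)^{-N}>1-\delta$. By \eqref{eq:I}, we can fix an integer $n\ge\max\{r_\eta,1/\eta\}$ such that
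\[
P(E(nQ,g,\delta))\ge e^{-(t-\eta)n^N}.
\]
Let $n':=\lceil(1+\eta)n\rceil$, so that $n'\le(1+2\eta)n$. Consider the cubes $R_z:=n'z+nQ$, $z\in\Z^N$, that are contained in $R$. If the side of $R$ is large, they cover $R$ up to measure $\delta|R|$. By Remark~\ref{rem:scaled},
\[
\bigcap_zE(R_z,g,\delta)\subset E(R,g,\gamma).
\]
The cubes $R_z$ are separated by gaps of width at least $\eta n$. By \eqref{eq:product} and stationarity, the intersection has probability at least $\exp(-t\sum_z|R_z|)\ge e^{-t|R|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LDP}]
Fix $h\in\Fcal_\qc$ and write $B_\gamma(h)$ for the open ball in $\Ycal(D)$ with center $h$ and radius $\gamma$. Note that $f_\eps(\omega)^R=f(\omega)^{\eps^{-1}R}$ for every cube $R$.

\medskip
\textit{Step 1 (Lower bound on balls).}
We claim that, for every $\gamma>0$,
\begin{equation}\label{eq:locallower}
\liminf_{\eps\to0^+}\eps^N\log P(f_\eps\in B_\gamma(h))\ge-\Ical_D(h).
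\end{equation}
We may assume that $j:=I(h(\cdot))$ is integrable on $D$. Let $\eta>0$ and $\delta:=\delta(D,\gamma)$. By Remark~\ref{rem:tools}(d) and (e), there are cubes $R_i=Q_{\rho_i}(x_i)\subset D$, with disjoint closures, that cover $D$ up to measure $\delta$ and satisfy
\[
\dd(h^{R_i},h(x_i))<\frac\delta2,\qquad|R_i|\,j(x_i)\le\int_{R_i}j\,dx+\eta|R_i|.
\]
By Theorem~\ref{thm:key},
\[
\bigcap_iE(\eps^{-1}R_i,h(x_i),\delta/2)\subset\{f_\eps\in B_\gamma(h)\}.
\]
Since the closures are disjoint, there is $\eta'\in(0,\eta]$ such that \eqref{eq:product} applies, with parameter $\eta'$, to the cubes $\eps^{-1}R_i$ for all small $\eps$. We use Proposition~\ref{prop:cubes}(b) with $t=j(x_i)+\eta$ for each $i$. It follows that the left-hand side of \eqref{eq:locallower} is at least
\[
-\sum_i|R_i|\big(j(x_i)+2\eta\big)\ge-\Ical_D(h)-3\eta|D|.
\]
As $\eta$ is arbitrary, \eqref{eq:locallower} follows.

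\medskip
\textit{Step 2 (Upper bound on balls).}
We claim that for every $t<\Ical_D(h)$ there is $\gamma>0$ such that
\begin{equation}\label{eq:localupper}
\limsup_{\eps\to0^+}\eps^N\log P(f_\eps\in B_\gamma(h))\le-t.
\end{equation}
Choose $T>0$ and $\eta>0$ so that $j:=\min\{I(h(\cdot)),T\}$ satisfies $\int_Dj\,dx\ge t+\eta(1+3|D|)$. For $x\in D$, let $\delta_x$ be given by Proposition~\ref{prop:cubes}(a) for $g=h(x)$ and the exponent $j(x)-\eta$. By Remark~\ref{rem:tools}(d) and (e), there are cubes $R_i=Q_{\rho_i}(x_i)\subset D$, with disjoint closures, that cover $D$ up to measure $\eta/T$ and satisfy
\[
\dd(h^{R_i},h(x_i))<\frac{\delta_{x_i}}2,\qquad|R_i|\,j(x_i)\ge\int_{R_i}j\,dx-\eta|R_i|.
\]
By Remark~\ref{rem:tools}(a), there is $\gamma>0$ such that, for every $\eps>0$,
\[
\{f_\eps\in B_\gamma(h)\}\subset\bigcap_iE(\eps^{-1}R_i,h(x_i),\delta_{x_i}).
\]
Using \eqref{eq:product} as in Step 1, we see that the left-hand side of \eqref{eq:localupper} is at most
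\[
-\sum_i|R_i|\big(j(x_i)-2\eta\big)\le-\int_Dj\,dx+\eta(1+3|D|)\le-t.
\]

\textit{Step 3 (Conclusion).}
Inequality \eqref{eq:LDPopen} follows from \eqref{eq:locallower}. If $C$ is closed and $t<\inf_C\Ical_D$, compactness allows us to cover $C$ by finitely many balls that satisfy \eqref{eq:localupper}. This gives \eqref{eq:LDPclosed}. Finally, let $t<\Ical_D(h)$ and let $\gamma$ be as in \eqref{eq:localupper}. By \eqref{eq:LDPopen}, we have $\Ical_D\ge t$ on $B_\gamma(h)$. Hence $\Ical_D$ is lower semicontinuous.
\end{proof}

By Theorem~\ref{thm:Morrey}, the density $I$ satisfies \eqref{eq:Hconvex}. Moreover, every quantity that is continuous under $\Gamma$-convergence inherits a large deviation principle, by the contraction principle \cite[Theorem~4.2.1]{DZ}. We give two examples.

\begin{corollary}\label{cor:min}
Let $f$ be asymptotically decoupled and let $\xi\in\R^d$. As $r\to+\infty$, the random variables $r^{-N}M(f(\omega),\xi,rQ)$ satisfy a large deviation principle in $\R$ with speed $r^N$ and rate function
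\[
s\mapsto\inf\Big\{\int_QI(h(x))\,dx\colon h\in\Fcal_\qc,\ M(h,\xi,Q)=s\Big\}.
\]
\end{corollary}

\begin{proof}
If $h_k\Gto h$, then $M(h_k,\xi,Q)\to M(h,\xi,Q)$. The upper bound follows from the periodic version of (LS). The lower bound follows from (LI), since almost minimizers are bounded in $L^p$. By compactness, $M(\cdot,\xi,Q)$ therefore defines a continuous function on $\Ycal(Q)$. It remains to note that $r^{-N}M(f(\omega),\xi,rQ)=M(f_{1/r}(\omega),\xi,Q)$.
\end{proof}

\begin{remark}\label{rem:linear}
Let $\Acal=\curl$, $d=N$, $p=2$, and let $f(\omega,x,\xi)=a(\omega,x)\xi\cdot\xi$ be asymptotically decoupled, with symmetric matrices $a$ whose eigenvalues lie in $[\alpha,\beta]\subset(0,+\infty)$. The quadratic integrands with these bounds form a closed subset of $\Ycal(D)$, on which the convergence is the $G$-convergence of the matrices (see \cite[Chapter~22]{DM93}). Fix $\varphi\in W^{-1,2}(D)$. The solutions $u_\eps\in W^{1,2}_0(D)$ of $-\diverg(a(\omega,x/\eps)\nabla u_\eps)=\varphi$ then satisfy a large deviation principle in $L^2(D)$, with speed $\eps^{-N}$ and rate function
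\[
u\mapsto\inf\Big\{\int_DI(b(x))\,dx\colon u\in W^{1,2}_0(D),\ -\diverg(b\nabla u)=\varphi\Big\}.
\]
Here $b$ ranges over the measurable symmetric matrix fields with eigenvalues in $[\alpha,\beta]$, identified with their quadratic forms.
\end{remark}

\section{The rate function obtained from relative entropy}

In this section we describe the zero set of $I$, its values, and its domain. The first result shows that every deviation from the homogenized limit is exponentially unlikely in the volume.

\begin{proposition}\label{prop:zero}
If $f$ has a finite range of dependence, then $f_\ho$ is almost surely constant, and $I(g)=0$ if and only if $g=f_\ho$.
\end{proposition}

\begin{proof}
For every cube $R$, we have $\dd(f(\omega)^{nR},f_\ho(\omega))\to0$ almost surely. Taking two cubes with disjoint closures, we see that $f_\ho$ is independent of itself, hence almost surely constant. Thus $P(E(nQ,f_\ho,\delta))\to1$ for every $\delta>0$, and $I(f_\ho)=0$.

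Let $g\ne f_\ho$, $\gamma:=\dd(g,f_\ho)/2$, and $\delta:=\delta(Q,\gamma)$. Fix $n$ so large that $n':=n+r_0$ satisfies $(n/n')^N>1-\delta/2$ and that $P(E(nQ,f_\ho,\delta))\ge1-\delta/4$. Let $\nu_k$ be the number of cubes $R_z=n'z+nQ$, $z\in\Z^N$, contained in $kQ$. For large $k$, they cover $kQ$ up to measure $\delta k^N/2$.

The events $E(R_z,f_\ho,\delta)$ are independent. By Hoeffding's inequality, outside an event of probability at most $\exp(-\nu_k\delta^2/8)$, at most $\delta\nu_k/2$ of them fail. In that case Remark~\ref{rem:scaled} gives $\dd(f(\omega)^{kQ},f_\ho)<\gamma$, so that $\omega\notin E(kQ,g,\gamma)$. Since $\nu_k/k^N\to(n')^{-N}$, we obtain $I(g)\ge\delta^2(n')^{-N}/8>0$.
\end{proof}

We now assume that the medium is generated by independent variables. More precisely, $\Omega=S^{\Z^N}$ for a measurable space $S$, $\Tcal$ is the product $\sigma$-algebra, $(\tau_z\omega)_y=\omega_{y+z}$, and $P=\mu^{\otimes\Z^N}$. Moreover, there is $r_1\in\N$ such that, for $x\in[0,1)^N$, the function $f(\omega,x,\cdot)$ depends only on the variables $\omega_y$ with $|y|_\infty\le r_1$. This covers random checkerboards and Poisson inclusions of bounded size, and it implies a finite range of dependence.

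Let $P'$ be a shift invariant ergodic probability on $\Omega$, and let $f_\ho^{P'}\in\Xcal_\qc$ be the homogenized integrand of $f$ under $P'$. Denote by $P'_n$ the marginal of $P'$ on $\Lambda_n:=\{0,\dots,n-1\}^N$, and by $\Ent$ the relative entropy. The specific relative entropy is
\[
\ent(P'|P):=\limsup_{n\to\infty}n^{-N}\Ent(P'_n|P_n).
\]

\begin{theorem}\label{thm:entropy}
Under these assumptions, for every $g\in\Xcal_\qc$,
\begin{equation}\label{eq:entropy}
I(g)=\sup_{\gamma>0}\,\inf\big\{\ent(P'|P)\colon P'\text{ is shift invariant and ergodic},\ \dd(f_\ho^{P'},g)\le\gamma\big\}.
\end{equation}
\end{theorem}

\begin{proof}
For $n>2r_1$, let $R_n:=(r_1,n-r_1)^N$. The events in $\Tcal_{R_n}$ depend only on the variables indexed by $\Lambda_n$.

\medskip
\textit{Step 1 (Upper bound for $I$).}
Let $P'$ be ergodic and $t<I(f_\ho^{P'})$. Let $\delta$ be given by Proposition~\ref{prop:cubes}(a) for $f_\ho^{P'}$ and $t$, and set $E_n:=E(R_n,f_\ho^{P'},\delta)$. By Theorem~\ref{thm:known}(c) and Lemma~\ref{lem:stab}(b), $P'(E_n)\to1$. For large $n$, the entropy inequality gives
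\[
P'(E_n)\,t|R_n|\le P'(E_n)\log\frac1{P(E_n)}\le\Ent(P'_n|P_n)+\log2.
\]
Hence $t\le\ent(P'|P)$, and so $I(f_\ho^{P'})\le\ent(P'|P)$. Since $I$ is lower semicontinuous, $I(g)$ is at most the right-hand side of \eqref{eq:entropy}.

\medskip
\textit{Step 2 (Lower bound for $I$).}
We use the block construction that is standard for empirical fields (see \cite{FO}). Let $t>I(g)$, $\gamma>0$, and $\delta:=\delta(Q,\gamma)$. By Proposition~\ref{prop:cubes}(b), we can fix $n$ such that $|R_n|>(1-\delta)n^N$ and the event $E:=E(R_n,g,\delta)$ satisfies $P(E)\ge e^{-tn^N}$.

Let $P^*$ be the law under which the blocks $(\omega_{nz+y})_{y\in\Lambda_n}$, $z\in\Z^N$, are independent with law $P_n(\cdot\,|E)$. Let $P'$ be the average of the $n^N$ translates of $P^*$ by the elements of $\Lambda_n$. Then $P'$ is shift invariant. It is ergodic, because a shift invariant event has $P^*$-probability $0$ or $1$, and has the same probability under each translate.

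Each block has relative entropy $-\log P(E)\le tn^N$, and a translate of $\Lambda_k$ meets at most $(k/n+2)^N$ blocks. By the additivity, monotonicity, and convexity of relative entropy,
\[
\Ent(P'_k|P_k)\le t(k+2n)^N.
\]
Hence $\ent(P'|P)\le t$.

For $P'$-a.e.\ $\omega$, there is $y\in\Z^N$ such that $\dd(f(\omega)^{y+nz+R_n},g)<\delta$ for all $z\in\Z^N$. For large $k$, those of these cubes that lie in $kQ$ cover it up to measure $\delta k^N$. By Remark~\ref{rem:scaled}, $\dd(f(\omega)^{kQ},g)<\gamma$. Letting $k\to\infty$, we get $\dd(f_\ho^{P'},g)\le\gamma$. Therefore the right-hand side of \eqref{eq:entropy} is at most $t$.
\end{proof}

Finally, we relate the two parts of the paper. A random checkerboard with phases $g^1,\dots,g^m\in\Xcal$ is obtained by taking $S=\{1,\dots,m\}$ and $f(\omega,x,\cdot)=g^{\omega_z}$ for $x\in z+[0,1)^N$.

\begin{proposition}\label{prop:domain}
For a random checkerboard with $\mu_*:=\min_i\mu(\{i\})>0$, we have
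\[
\{g\in\Xcal_\qc\colon I(g)<+\infty\}=\bigcup_{\theta\in\Delta}\Gcal_\theta,
\]
and $I\le-\log\mu_*$ on this set.
\end{proposition}

\begin{proof}
If $I(g)<+\infty$, then for every $k$ there is $n$ such that $E(nQ,g,1/k)\ne\emptyset$. So there are mixtures $\chi_k$ with $\dd(f_{\chi_k},g)\to0$. Along a subsequence, their means on $Q$ converge to some $\theta\in\Delta$. By \eqref{eq:Gconst}, $g\in\Gcal_\theta$.

Conversely, let $g\in\Gcal_\theta$ and $\delta>0$. By \eqref{eq:Gconst}, there is a mixture $\chi$ with $\dd(f_\chi,g)<\delta$. Approximate $\chi$ in measure on $Q$ by mixtures $\chi_n$ that are constant on the cubes of the grid of side $1/n$. By Lemma~\ref{lem:stab}(a), $\dd(f_{\chi_n},g)<\delta$ for large $n$. Hence $P(E(nQ,g,\delta))\ge\mu_*^{\,n^N}$, which gives $I(g)\le-\log\mu_*$.
\end{proof}

When $\mu$ is uniform, $\log m-I(g)$ is thus the exponential growth rate of the number of designs with $n^N$ pixels whose effective integrand is close to $g$.

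\begin{remark}\label{rem:nonconvex}
In the setting of Remark~\ref{rem:linear} with $N=2$, consider a checkerboard with conductivities $\operatorname{diag}(2,1/2)$ and $\operatorname{diag}(1/2,2)$. By the Keller--Dykhne duality (see \cite[Chapter~3]{Mil}), every effective matrix has determinant $1$. By Proposition~\ref{prop:domain}, $I$ is finite at the two phases and infinite at their midpoint. So $I$ is not convex.

Consider also stripes of two distinct isotropic phases, with equal widths tending to $+\infty$ and a uniformly random shift. The laws of horizontal and vertical stripes have the same weak limit, whereas the effective matrices are different and independent of the width. Thus $P'\mapsto f_\ho^{P'}$ has no weakly continuous extension to the shift invariant laws.
\end{remark}

\end{document}
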